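\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title[Bernstein-Sato ideals of free arrangements]{An elementary proof of the formula for Bernstein-Sato ideals of free arrangements}
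\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F10, 32S22, 52C35}

\begin{abstract}
Let $f_1,\dots,f_r$ be the linear forms of a free hyperplane arrangement in $X=\C^n$. Guo, Wu and Xiang proved that the $\C[s]$-annihilator of $\sD_X[s]f^s/\sD_X[s]f^{s+c}$ has an explicit generator, a product over the dense edges, first for the unit shifts $c=e_i$ and then for all $c\in\N^r$. We give a short proof that treats all shifts at once. The Euler relation shows that the factors belonging to an edge occur without gaps, and the known symmetry of the ideal, which we reprove, exchanges the first factor with the last. From the theory of arrangements we use only Saito's criterion and the freeness of localizations, and we assume no earlier result on Bernstein-Sato ideals. We then recover the multiplicity formula on which the original proof rests, by computing an Euler characteristic.
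\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Bernstein-Sato ideals}
Let $X=\C^n$, let $S=\C[x_1,\dots,x_n]$, and let $\sD_X$ be the Weyl algebra. Given nonzero polynomials $f=(f_1,\dots,f_r)$ and central variables $s=(s_1,\dots,s_r)$, the ring $A:=\sD_X[s]$ acts on $S[1/\prod_jf_j][s]f^s$ by the usual rules for differentiating $f^s=\prod_jf_j^{s_j}$. As in \cite{Wu22,GWX26}, for $a\geq b$ in $\Z^r$ we put
\[
M^{a,b}_f:=Af^{s-a}/Af^{s-b},\qquad B^{a,b}_f:=\Ann_{\C[s]}M^{a,b}_f,
\]
and we omit $a$ when it is zero. Thus, for $c\in\N^r$,
\[
B^{-c}_f=\{b(s)\in\C[s]\mid b(s)f^s\in Af^{s+c}\}.
\]
We write $e_i$ for the unit vectors, $\one=(1,\dots,1)$, $|c|=\sum_jc_j$ and $|s|=\sum_js_j$.

\subsection{Hyperplane arrangements}
From now on the $f_j$ are pairwise non-proportional linear forms. They form a \emph{complete factorization} of the central arrangement $D$ of the hyperplanes $D_j=(f_j=0)$, and we put $f_D=\prod_jf_j$. An \emph{edge} is an intersection of some of the $D_j$, the empty intersection being $X$. For an edge $W$, let $\rank(W)$ be its codimension and put
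\[
J(W)=\{j\mid W\subseteq D_j\},\quad D_W=\{D_j\mid j\in J(W)\},\quad s_W=\sum_{j\in J(W)}s_j,\quad c_W=\sum_{j\in J(W)}c_j .
\]
We call $D$ \emph{reducible} if the $f_j$ can be divided into two nonempty families whose linear spans meet only in zero. An edge $W\neq X$ is \emph{dense} if $D_W$ is irreducible. The arrangement is \emph{free} if the $S$-module of logarithmic vector fields
\[
\Der(-\log D)=\{\theta\in\Der_\C(S)\mid\theta(f_j)\in f_jS\text{ for all }j\}
\]
is free. The degrees of the coefficients of a homogeneous basis are then its \emph{exponents}. We do not require $D$ to be essential, that is, its \emph{center} $W_0=\bigcap_jD_j$ may be nonzero.

\subsection{The formula for free arrangements}
For $c\in\N^r$ define
\begin{equation}\label{eq:P}
P_{D,c}(s):=\prod_{\substack{W\ \mathrm{dense}\\ c_W>0}}\ \prod_{\nu=0}^{\rho_W}L_{W,\nu},\qquad
\begin{aligned}
L_{W,\nu}&:=s_W+\rank(W)+\nu,\\
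\rho_W&:=|J(W)|+c_W-2\rank(W).
\end{aligned}
\end{equation}
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Guo--Wu--Xiang]\label{thm:main}
If $D$ is free, then $B^{-c}_f=(P_{D,c})$ for every $c\in\N^r$.
\end{theorem}

\begin{corollary}\label{cor:main}
If $D$ is free and $a\geq b$ in $\Z^r$, then $B^{a,b}_f=\big(P_{D,a-b}(s-a)\big)$. In particular this ideal is principal and radical.
\end{corollary}

The case $c=e_i$ is \cite[Theorem 1.1]{GWX26}, and the general case is \cite[Corollary 1.2]{GWX26}. Maisonobe \cite{Mai16} had proved the formula for $c=\one$. Bath \cite[Theorem 1.4]{Bat20} had extended it to further shifts, including those $c\in\{0,1\}^r$ with at most four zero entries.

The proof in \cite{GWX26} goes through the multiplicities of the relative characteristic cycle of $M^{-e_i}_f$. It bounds them from above by means of a generic complete intersection built from a Ziegler restriction, and it shows that the bounds are attained by means of Wu's total multiplicity formula \cite[Theorem 1.5]{Wu22} and Terao's factorization theorem. It also relies on Bath's theorems that the ideals are principal and radical \cite{Bat23}, on Maisonobe's description of $\Ann_Af^s$, on Sabbah's existence theorem, and on the theory of relative holonomic modules.

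We use none of these results. To explain the idea, let $D$ be free and irreducible, let $c\neq0$, and write $\lambda_\nu=L_{W_0,\nu}$ and $\rho=\rho_{W_0}$. Let $\Sigma$ be the set of integers $\nu$ such that $\lambda_\nu$ divides every element of $B^{-c}_f$. Then:
\begin{enumerate}
\item $0\in\Sigma$, by a look at the logarithmic vector fields of low degree;
\item $\nu\in\Sigma$ implies $\rho-\nu\in\Sigma$, because the ideal is stable under $s\mapsto-s-\one-c$;
\item $0\neq\nu\in\Sigma$ implies $\nu-1\in\Sigma$, by the Euler relation and a shift of the functional equation.
\end{enumerate}
By (1) and (2) we have $\rho\in\Sigma$, and (3) then gives $\{0,\dots,\rho\}\subseteq\Sigma$. So the intermediate factors never have to be detected individually. The same Euler relation and the same symmetry also show that $P_{D,c}$ lies in the ideal.

Most of the ingredients have earlier sources. The symmetry is due to Narv\'aez Macarro \cite{NM15} for $b$-functions, and to Maisonobe \cite{Mai16} and Bath \cite{Bat20} for Bernstein-Sato ideals. It is noted for unit shifts in \cite[Remark 4.1]{GWX26}, but is not used in the proof there. Our proof of it is the duality argument of \cite{NM15,Mai16,Bat20}, written with differential forms so that no trace formula is needed. Statement (1) and the strategy for showing $P_{D,c}\in B^{-c}_f$ also follow Maisonobe and Bath. The Euler relation in the form needed for (3) is \cite[Lemma 5.5]{Wu22}, which belongs to Wu's treatment of the factor $\lambda_0$ \cite[Theorem 5.6]{Wu22}. What is new, as far as we know, is to descend with this relation from the last factor supplied by the symmetry. This replaces the multiplicity computation.

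The multiplicities can now be deduced afterwards. Let $D$ be essential. Filter $A$ by the order of differential operators, with $s$ in degree zero, and give $M^{-c}_f$ a good filtration. Let $\mu_\nu$ be the length of $\gr M^{-c}_f$ at the generic point of $T^*_{\{0\}}X\times(|s|+n+\nu=0)$. For $c=e_i$ the next statement is the multiplicity formula of \cite[Theorem 1.3]{GWX26}; the other assertion of that theorem is contained in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:mult}
Let $D$ be essential, irreducible and free, with exponents $(1,d_2,\dots,d_n)$, and let $0\neq c\in\N^r$. Then
\[
\sum_{\nu\in\Z}\mu_\nu t^\nu=\frac{1-t^{|c|}}{1-t}\prod_{a=2}^n\frac{1-t^{d_a-1}}{1-t}.
\]
\end{theorem}

The results of \cite{GWX26} on non-principal monoid ideals are independent of these theorems and are not discussed here.

\subsection{Organization}
Section \ref{sec:prelim} proves a localization lemma and the symmetry. Section \ref{sec:center} treats the factors attached to the center, and Section \ref{sec:global} proves Theorem \ref{thm:main} and Corollary \ref{cor:main}. Section \ref{sec:mult}, which is not needed for them, proves Theorem \ref{thm:mult}.

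\section{Preliminaries}\label{sec:prelim}

We fix $c\in\N^r$ and write $B=B^{-c}_f$ and $\partial_k=\partial/\partial x_k$. A functional equation remains valid after a substitution $s\mapsto\pm s+m$ with $m\in\Z^r$, since such a substitution respects the rules of differentiation. For an edge $W$ put $u_W=\prod_{j\notin J(W)}f_j$. A point $p\in W$ satisfies $u_W(p)\neq0$ exactly when $W$ is the smallest edge containing $p$, and every edge has such points.

\subsection{Localization at an edge}
For an edge $W$ put $f_W^s=\prod_{j\in J(W)}f_j^{s_j}$ and
\[
B_W:=\{b\in\C[s]\mid bf_W^s\in Af_W^{s+c}\}.
\]
Comparing coefficients in the variables $s_j$, $j\notin J(W)$, shows that $B_W$ is the extension to $\C[s]$ of the Bernstein-Sato ideal of $D_W$ with shift $(c_j)_{j\in J(W)}$.

\begin{lemma}\label{lem:local}
We have $B\subseteq B_W$. Conversely, if $b\in B_W$, then $u_W^Nbf^s\in Af^{s+c}$ for some $N$.
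\end{lemma}

\begin{proof}
Put $u=u_W$. Conjugation by $\prod_{j\notin J(W)}f_j^{s_j}$ is an automorphism of the ring $A[1/u]=\bigcup_Nu^{-N}A$, in which the $f_j$ with $j\notin J(W)$ are units. Hence
\[
bf^s\in A[1/u]f^{s+c}\iff bf_W^s\in A[1/u]f_W^{s+c}.
\]
This proves the second assertion. It also shows that each $b\in B$ satisfies $u^Nbf_W^s=Tf_W^{s+c}$ for some $N$ and some $T\in A$. Choose $p\in W$ with $u(p)\neq0$. Give $x_k-p_k$ degree $1$, give $\partial_k$ degree $-1$, and give $s$ and $f_W^s$ degree $0$. The $f_j$ with $j\in J(W)$ are homogeneous, so this grading is compatible with the action of $A$. The degree zero part of the equation reads $u(p)^Nbf_W^s=T'f_W^{s+c}$, where $T'$ is the part of $T$ of degree $-c_W$. Thus $b\in B_W$.
\end{proof}

\subsection{Free arrangements}
For the rest of this section $D$ is free, and $\theta_1,\dots,\theta_n$ is a homogeneous basis of $\Der(-\log D)$. We use two standard facts:
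\begin{itemize}
\item $\det(\theta_a(x_k))$ is a nonzero constant multiple of $f_D$ (Saito's criterion, \cite[Theorem 4.19]{OT92});
\item $D_W$ is free for every edge $W$ \cite[Theorem 4.37]{OT92}.
\end{itemize}
Let $\omega_1,\dots,\omega_n$ be the rational $1$-forms dual to the $\theta_a$. Let $\omega_I$, for $I\subseteq\{1,\dots,n\}$, be their exterior products, and put $\Omega^q=\bigoplus_{|I|=q}S\omega_I$. Then $df_j/f_j\in\Omega^1$, and $\Omega^n=Sf_D^{-1}dx$ with $dx=dx_1\wedge\dots\wedge dx_n$. The bracket of two logarithmic fields is logarithmic, and $d\omega_a(\theta_i,\theta_k)=-\omega_a([\theta_i,\theta_k])$. Hence $f^m\Omega^\bullet$ is stable under $d$ for every $m\in\Z^r$.

Each logarithmic field $\theta$ gives an operator
\[
\wt\theta:=f^s\theta f^{-s}=\theta-\sum_js_j\frac{\theta(f_j)}{f_j}\in A,
\]
which kills $f^s$ and depends $S$-linearly on $\theta$. Filter $A$ by \emph{total order}, for which the $x_k$ have order $0$ and the $\partial_k$ and $s_j$ have order $1$. Then $\gr A=S[\xi,s]$. Let $\sigma_a\in\gr A$ be the symbol of $\wt\theta_a$. The next lemma is essentially \cite[Corollaire 1]{Mai16}.

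\begin{lemma}\label{lem:regular}
For $0\neq m\in\N^r$, the sequence $f^m,\sigma_1,\dots,\sigma_n$ is regular in $S[\xi,s]$.
\end{lemma}

\begin{proof}
These $n+1$ polynomials in $2n+r$ variables are homogeneous of positive degree if $x,\xi,s$ have weights $1,1,2$. So it suffices to show that their common zero set $Y$ has dimension at most $n+r-1$. Let $(p,\xi,s)\in Y$ and let $W$ be the smallest edge containing $p$. Since $f^m(p)=0$, the set $J(W)$ is nonempty. The fields $u_W\partial_w$, for $w\in W$, and $u_W\sum_k(x_k-p_k)\partial_k$ are logarithmic, so the symbols of the corresponding operators vanish at $(p,\xi,s)$. After division by $u_W(p)$ this says
\[
\xi(w)=\sum_{j\notin J(W)}s_j\frac{f_j(w)}{f_j(p)}\quad(w\in W),\qquad s_W=0 .
\]
These are $\dim W+1$ independent linear conditions on $(\xi,s)\in\C^{n+r}$, while $p$ varies in $W$. Thus each of the finitely many edges contributes a set of dimension at most $n+r-1$.
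\end{proof}

\subsection{The symmetry}
For $b\in\C[s]$ put $b^*(s):=b(-s-\one-c)$. This is an involution of $\C[s]$, and \eqref{eq:P} gives
\begin{equation}\label{eq:star}
L_{W,\nu}^*=-L_{W,\rho_W-\nu}.
\end{equation}

\begin{proposition}\label{prop:sym}
Let $D$ be free and $c\neq0$. Then $B^*=B$, and $B$ is contained in the left ideal $\sL:=A(\wt\theta_1,\dots,\wt\theta_n,f^c)$.
\end{proposition}

\begin{proof}
We show that $b\in B$ implies $b^*\in\sL$. This suffices: since $\sL f^s\subseteq Af^{s+c}$ it gives $b^*\in B$, and a second application gives $b\in\sL$.

\emph{Step 1: a complex.} Put $A'=A[1/f_D]$. The operators $\nabla_k=f^s\partial_kf^{-s}\in A'$ commute. Letting them act by left multiplication, we get a complex of right $A$-modules
\[
K=\textstyle\bigwedge^\bullet\langle dx_1,\dots,dx_n\rangle\otimes_\C A',\qquad\nabla=\sum_kdx_k\wedge\nabla_k .
\]
We regard a form $\eta$ with coefficients in $S[1/f_D]$ as an element of $K$. From $\nabla_kh=\partial_k(h)+h\nabla_k$ for functions $h$, and from $\nabla_k=\sum_a\omega_a(\partial_k)\wt\theta_a$, we get
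\begin{equation}\label{eq:nabla}
\nabla\eta=d\eta+\sum_a(\omega_a\wedge\eta)\,\wt\theta_a .
\end{equation}
The $\omega_I$ form a basis of $K$ over $A'$. By \eqref{eq:nabla},
\[
C_m:=\bigoplus_If^{-m}\omega_I\,A\qquad(m\in\Z^r)
\]
is a subcomplex of $K$ consisting of free right $A$-modules. These subcomplexes increase with $m$, and their union is $K$.

Let $m\leq m'$ and $m\neq m'$. Filter $C_{m'}$ by giving $f^{-m'}\omega_IT$ the total order of $T$ minus $|I|$. By \eqref{eq:nabla}, the graded complex associated with $C_{m'}/C_m$ is the Koszul complex of $\sigma_1,\dots,\sigma_n$ over $S[\xi,s]/(f^{m'-m})$. The filtration is exhaustive and bounded below, so Lemma \ref{lem:regular} gives
\begin{equation}\label{eq:vanish}
H^q(C_{m'}/C_m)=0\qquad(q\neq n).
\end{equation}

\emph{Step 2: its top cohomology.} By \eqref{eq:vanish} the maps $H^n(C_m)\to H^n(C_{m'})$ are injective. Passing to the union, $H^n(C_m)$ embeds in $H^n(K)=A'/\sum_k\nabla_kA'$. Let $T\mapsto T^\dagger$ be transposition, the anti-automorphism of $A'$ that fixes $x$ and $s$ and sends $\partial_k$ to $-\partial_k$. Every $T\in A'$ is uniquely a sum $\sum_\beta\nabla_1^{\beta_1}\cdots\nabla_n^{\beta_n}h_\beta$ with $h_\beta\in S[1/f_D][s]$. Since $\nabla_k^\dagger$ kills $f^{-s}$, we have $T^\dagger f^{-s}=h_0f^{-s}$. So $T\mapsto T^\dagger f^{-s}$ identifies $H^n(K)$ with $S[1/f_D][s]f^{-s}$. As $C_m^n=dx\,f^{-m-\one}A$, it identifies $H^n(C_m)$ with $Af^{-s-\one-m}$. Therefore
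\begin{equation}\label{eq:top}
H^n(C_{m'}/C_m)\simeq Af^{-s-\one-m'}/Af^{-s-\one-m},
\end{equation}
where the right-hand side is made a right module by transposition. By \eqref{eq:vanish}, the mapping cone of $C_m\to C_{m'}$ is a free resolution of this module.

\emph{Step 3: a homotopy.} Take $m=0$ and $m'=c$, and let $b\in B$. Substituting $-s-\one-c$ for $s$ in $bf^s\in Af^{s+c}$ shows that $b^*$ kills the module \eqref{eq:top}. Hence multiplication by $b^*$ on the cone is null-homotopic, through a right $A$-linear homotopy $\kappa$. The cone begins with
\[
0\longrightarrow C_0^0=A\longrightarrow C_0^1\oplus C_c^0,\qquad 1\longmapsto\Big(-\sum_a\omega_a\wt\theta_a,\ f^{-c}\cdot f^c\Big).
\]
Evaluating the homotopy relation at $1$ gives
\[
b^*=-\sum_a\kappa(\omega_a,0)\,\wt\theta_a+\kappa(0,f^{-c})\,f^c\in\sL.\qedhere
\]
\end{proof}

\section{The factors attached to the center}\label{sec:center}

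In this section $D$ is free and $c\neq0$. Put $\ell=\rank(W_0)$ and
\[
\lambda_\nu:=L_{W_0,\nu}=|s|+\ell+\nu\quad(\nu\in\Z),\qquad\rho:=\rho_{W_0}=r+|c|-2\ell .
\]
Renumber the forms so that $f_1,\dots,f_\ell$ are independent, and choose coordinates with $x_k=f_k$ for $k\leq\ell$. Every $f_j$ is then a linear form in $x_1,\dots,x_\ell$. Applying $\sum_{k\leq\ell}\partial_kx_k$ to $f^{s+m}$ gives the \emph{Euler relation}
\begin{equation}\label{eq:Euler}
\lambda_{|m|}\,f^{s+m}=\sum_{k=1}^\ell\partial_k\,f^{s+m+e_k}\qquad(m\in\N^r).
\end{equation}

\subsection{The factors that must occur}

\begin{lemma}\label{lem:descent}
If $B\subseteq(\lambda_\nu)$ and $\nu\neq0$, then $B\subseteq(\lambda_{\nu-1})$.
\end{lemma}

\begin{proof}
Let $b\in B$. Shifting its functional equation gives $b(s+e_k)f^{s+e_k}\in Af^{s+e_k+c}\subseteq Af^{s+c}$. By \eqref{eq:Euler} with $m=0$, it follows that
\[
\lambda_0(s)\prod_{k=1}^\ell b(s+e_k)\in B .
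\]
The prime element $\lambda_\nu$ divides this product and does not divide $\lambda_0$, so it divides some $b(s+e_k)$. Hence $\lambda_\nu(s-e_k)=\lambda_{\nu-1}(s)$ divides $b$.
\end{proof}

\begin{lemma}\label{lem:first}
If $D$ is irreducible, then $B\subseteq(\lambda_0)$.
\end{lemma}

\begin{proof}
Consider the left ideal $\sL_0=A(x_1,\dots,x_\ell,\partial_{\ell+1},\dots,\partial_n,\lambda_0)$. The quotient $A/\sL_0$ is free over $\C[s]/(\lambda_0)$ on the monomials in $\partial_1,\dots,\partial_\ell,x_{\ell+1},\dots,x_n$, so $\sL_0\cap\C[s]=(\lambda_0)$. Also $f^c\in\sL_0$. By Proposition \ref{prop:sym} it remains to show that $\wt\theta\in\sL_0$ for every logarithmic field $\theta$.

The module $\Der(-\log D)$ is generated by the $\partial_k$ with $k>\ell$, for which this is clear, and by the logarithmic fields $\theta=\sum_{k\leq\ell}p_k\partial_k$ with all $p_k\in\C[x_1,\dots,x_\ell]$ homogeneous of one degree $d$. If $d=0$, then $\theta=0$, because $x_k$ divides $p_k=\theta(f_k)$. If $d=1$, then each $f_j$ is an eigenvector of $\theta$ acting on linear forms. Since $D$ is irreducible, the eigenvalues are all equal to one number $\alpha$, and
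\[
\wt\theta=\alpha\Big(\sum_{k\leq\ell}x_k\partial_k-|s|\Big)=\alpha\Big(\sum_{k\leq\ell}\partial_kx_k-\lambda_0\Big)\in\sL_0 .
\]
If $d\geq2$, then $p_k$, $\partial p_k/\partial x_k$ and $\theta(f_j)/f_j$ all lie in $(x_1,\dots,x_\ell)$, so
\[
\wt\theta=\sum_{k\leq\ell}\Big(\partial_kp_k-\frac{\partial p_k}{\partial x_k}\Big)-\sum_js_j\frac{\theta(f_j)}{f_j}\in\sL_0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
If $D$ is irreducible, then $B\subseteq(\lambda_\nu)$ for $0\leq\nu\leq\rho$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:first}, Proposition \ref{prop:sym} and \eqref{eq:star} give $B=B^*\subseteq(\lambda_0^*)=(\lambda_\rho)$. Now apply Lemma \ref{lem:descent} for $\nu=\rho,\rho-1,\dots,1$.
\end{proof}

\subsection{The factors that suffice}

\begin{proposition}\label{prop:upper}
Let $Q\in\C[s]$ satisfy $Q^*=\pm Q$, and suppose that $Q\in B_W$ for every edge $W\neq W_0$. Then $Q\prod_{\nu=0}^\rho\lambda_\nu\in B$.
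\end{proposition}

\begin{proof}
By Lemma \ref{lem:local}, the ideal $\{h\in S\mid hQf^s\in Af^{s+c}\}$ contains a power of $u_W$ for each $W\neq W_0$. These $u_W$ have no common zero outside $W_0$. By the Nullstellensatz there is an $N$ with
\begin{equation}\label{eq:support}
(x_1,\dots,x_\ell)^N\,Qf^s\subseteq Af^{s+c}.
\end{equation}
Put $g=\lambda_0\lambda_1\cdots\lambda_{N-1}$. Applying \eqref{eq:Euler} $N$ times gives $gf^s\in\sum_{m\in\N^r,\,|m|=N}Af^{s+m}$, so $Qg\in B$ by \eqref{eq:support}. By Proposition \ref{prop:sym} also $Qg^*\in B$, where $g^*=\pm\lambda_\rho\lambda_{\rho-1}\cdots\lambda_{\rho-N+1}$. Now $g$ and $g^*$ are polynomials in the single variable $|s|$, and their greatest common divisor divides $\prod_{\nu=0}^\rho\lambda_\nu$. B\'ezout's identity completes the proof.
\end{proof}

\section{Proofs of Theorem \texorpdfstring{\ref{thm:main}}{1.1} and Corollary \texorpdfstring{\ref{cor:main}}{1.2}}\label{sec:global}

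If $c=0$, in particular if $r=0$, both ideals in Theorem \ref{thm:main} are the unit ideal. So let $c\neq0$.

\subsubsection*{The lower bound}
Let $W$ be a dense edge with $c_W>0$. The arrangement $D_W$ is free and irreducible, with center $W$. Lemma \ref{lem:local} and Proposition \ref{prop:lower} for $D_W$ give $B\subseteq B_W\subseteq(L_{W,\nu})$ for $0\leq\nu\leq\rho_W$. No two of the $L_{W,\nu}$ are proportional, since $J(W)$ determines $W$. Hence $B\subseteq(P_{D,c})$.

\subsubsection*{The upper bound}
We prove $P_{D,c}\in B$ by induction on $r$. For an edge $W$, let $P_W$ be the product of the factors in \eqref{eq:P} that belong to edges containing $W$. These are exactly the edges of $D_W$, so $P_W$ is the polynomial \eqref{eq:P} of $D_W$. If $W\neq W_0$, then $D_W$ is free and has fewer than $r$ hyperplanes, so $P_W\in B_W$ by induction.

Suppose that $D$ is irreducible, and write $P_{D,c}=Q\prod_{\nu=0}^\rho\lambda_\nu$. For every $W\neq W_0$ the polynomial $Q$ is a multiple of $P_W$, and so lies in $B_W$. By \eqref{eq:star} we have $Q^*=\pm Q$. Proposition \ref{prop:upper} gives $P_{D,c}\in B$.

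Suppose that $D$ is reducible. Then there are edges $W',W''\neq W_0$ with $J(W')\sqcup J(W'')=\{1,\dots,r\}$, and coordinates $x=(x',x'')$ such that the forms of $D_{W'}$ involve only $x'$ and those of $D_{W''}$ only $x''$. Choose $T',T''\in A$ with
\[
P_{W'}f_{W'}^s=T'f_{W'}^{s+c},\qquad P_{W''}f_{W''}^s=T''f_{W''}^{s+c}.
\]
Write $T'$ with its derivatives on the right. The terms containing a derivative in $x''$ kill $f_{W'}^{s+c}$, and we delete them. Likewise we may assume that $T''$ contains no derivative in $x'$. Then $P_{W'}P_{W''}f^s=T'T''f^{s+c}$. The polynomials $P_{W'}$ and $P_{W''}$ are coprime divisors of $P_{D,c}$, so again $P_{D,c}\in B$. This proves Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Put $c=a-b$ and let $g\in\C[s]$. By substitution, $g(s)f^s\in Af^{s+c}$ if and only if $g(s-a)f^{s-a}\in Af^{s-b}$. So $B^{a,b}_f$ is generated by $P_{D,c}(s-a)$, which is squarefree.
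\end{proof}

\section{The local multiplicities}\label{sec:mult}

Let $D$ and $c$ be as in Theorem \ref{thm:mult}, so that $\ell=n$. There is no nonzero logarithmic field of degree $0$, so we may take $\theta_1$ to be the Euler field $E=\sum_kx_k\partial_k$, with $\deg\theta_a=d_a$ for $a\geq2$. Fix $\nu\in\Z$, and put $\lambda=\lambda_\nu$, $R=\C[s]_{(\lambda)}$, $\K=R/(\lambda)$ and $M=M^{-c}_f\otimes_{\C[s]}R$.

We use Kashiwara's equivalence in the following form \cite[Chapter 17]{Cou95}. A finitely generated $\sD_X\otimes_\C\K$-module on which the $x_k$ act locally nilpotently is isomorphic to $\Delta\otimes_\C V$, where $\Delta=\sD_X/\sD_X(x_1,\dots,x_n)$ and $V$ is a finite-dimensional $\K$-vector space.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
\emph{Step 1.} Theorem \ref{thm:main} gives $\lambda M=0$. The polynomial $Q$ of Section \ref{sec:global} is a unit in $R$, so by \eqref{eq:support} the $x_k$ act locally nilpotently on $M$. Hence $M\simeq\Delta\otimes_\C V$. Good filtrations localize, and $\gr\Delta=\C[\xi]$ has multiplicity one along $T^*_{\{0\}}X$. Therefore $\mu_\nu=\dim_\K V$.

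\emph{Step 2.} Take the cone of $C_{-\one-c}\to C_{-\one}$, replace $s$ by $-s$, and extend scalars to $R$. By \eqref{eq:vanish} and \eqref{eq:top}, the result is a resolution of the transposed module $M^\dagger$ by free right $\sD_X$-modules. Tensor it over $\sD_X$ with $S$. By \eqref{eq:nabla} we obtain the cone of an inclusion of complexes whose quotient is
\[
G=\big(f_D\Omega^\bullet/f^cf_D\Omega^\bullet\big)\otimes_\C R,\qquad d_s=d+\sum_js_j\frac{df_j}{f_j}\wedge{}.
\]
Thus $H^{n-q}(G)=\Tor_q^{\sD_X}(\Delta^\dagger,S)\otimes_\C V$. These Tor groups are the Koszul homology of $x_1,\dots,x_n$ on $S$. So $H^n(G)=V$, and $G$ has no other cohomology.

\emph{Step 3.} Give $x_k$ and $dx_k$ weight $1$, and let $\iota$ be contraction with $E$. On the part of $G$ of weight $w$, Cartan's formula gives
\[
d_s\iota+\iota d_s=w+|s| .
\]
This is a unit of $R$ unless $w=n+\nu$. Hence all the cohomology lies in the part $G'$ of weight $n+\nu$, where $d_s\iota+\iota d_s=\lambda$. The terms of $G'$ are finite free $R$-modules. Since $\iota\omega_1=1$ and $\iota\omega_a=0$ for $a\geq2$, the kernel and the image of $\iota$ on $G'$ both equal the direct summand $Z$ of forms not involving $\omega_1$.

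Modulo $\lambda$ the maps $\iota$ and $d_s$ anticommute. So $Z/\lambda Z$ is a subcomplex of $G'/\lambda G'$, and $\iota\colon G'\to Z/\lambda Z$ is, up to sign, a surjective map of complexes of degree $-1$. Its kernel $\{\eta\mid\iota\eta\in\lambda Z\}$ is acyclic, with contracting homotopy $\lambda^{-1}\iota$. Thus the only cohomology of $Z/\lambda Z$ is $V$, in degree $n-1$, and
\[
\mu_\nu=\sum_q(-1)^{n-1-q}\rank_RZ^q .
\]

\emph{Step 4.} The rank of $Z^q$ is the dimension of the part of weight $n+\nu$ of $\bigoplus_I(S/f^cS)f_D\omega_I$, where $I\subseteq\{2,\dots,n\}$ and $|I|=q$. The form $\omega_1$ has weight $0$, the form $\omega_a$ has weight $1-d_a$ for $a\geq2$, and $f_D\,\omega_1\wedge\dots\wedge\omega_n$ has weight $n$. So $f_D\omega_I$ has weight $n+\sum_{a\geq2,\,a\notin I}(d_a-1)$. The Hilbert series of $S/f^cS$ is $(1-t^{|c|})/(1-t)^n$. Summing over $I$ with signs, we find that $\mu_\nu$ is the coefficient of $t^\nu$ in
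\[
\frac{1-t^{|c|}}{(1-t)^n}\prod_{a=2}^n\big(1-t^{d_a-1}\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{GWX26}

\bibitem[Bat20]{Bat20}
D.~Bath, \emph{Combinatorially determined zeroes of Bernstein--Sato ideals for tame and free arrangements}, J. Singul. \textbf{20} (2020), 165--204; arXiv:1909.00547.

\bibitem[Bat23]{Bat23}
D.~Bath, \emph{A note on Bernstein--Sato varieties for tame divisors and arrangements}, Michigan Math. J. \textbf{73} (2023); arXiv:2008.07447.

\bibitem[Cou95]{Cou95}
S.~C.~Coutinho, \emph{A primer of algebraic $D$-modules}, London Math. Soc. Student Texts 33, Cambridge University Press, 1995.

\bibitem[GWX26]{GWX26}
W.~Guo, L.~Wu and F.~Xiang, \emph{Bernstein-Sato ideals for free hyperplane arrangements}, arXiv:2609.26336 (2026).

\bibitem[Mai16]{Mai16}
Ph.~Maisonobe, \emph{L'id\'eal de Bernstein d'un arrangement libre d'hyperplans lin\'eaires}, arXiv:1610.03356 (2016).

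\bibitem[NM15]{NM15}
L.~Narv\'aez Macarro, \emph{A duality approach to the symmetry of Bernstein-Sato polynomials of free divisors}, Adv. Math. \textbf{281} (2015), 1242--1273; arXiv:1201.3594.

\bibitem[OT92]{OT92}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem[Wu22]{Wu22}
L.~Wu, \emph{Bernstein-Sato ideals and hyperplane arrangements}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:2005.13502.

\end{thebibliography}

\end{document}
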